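\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Scalar curvature and coupled systems: a short proof]
{A short proof of concentration at stable critical points of the scalar
curvature for two coupled elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghimenti, Micheletti and Pistoia proved that, on a closed $3$-dimensional
Riemannian manifold, each $C^1$-stable critical set of the scalar curvature
gives rise to positive one-peak solutions of the singularly perturbed
Klein-Gordon-Maxwell and Schr\"odinger-Maxwell systems, for every exponent
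$p\in(2,6)$. We give a short self-contained proof which treats the two systems
at once. The reduced energy is differentiated by keeping the peak fixed and
moving the metric. The variation of the metric vanishes to second order at the
peak, so all the error terms can be estimated in absolute value.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth closed connected Riemannian manifold
of dimension three, with distance $d_g$ and scalar curvature $S_g$.

We fix $p\in(2,6)$, $a>0$, $q>0$ and $\omega\in\R$ with $\omega^2<a$. For small
$\eps>0$ we study the Klein-Gordon-Maxwell system
\begin{equation}\label{KGM}
\left\{\begin{array}{ll}
-\eps^2\Delta_gu+au=u^{p-1}+\omega^2(qv-1)^2u&\text{in }M\\
-\Delta_gv+(1+q^2u^2)v=qu^2&\text{in }M\\
u,v>0
\end{array}\right.
\end{equation}
and the Schr\"odinger-Maxwell system
\begin{equation}\label{SM}
\left\{\begin{array}{ll}
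-\eps^2\Delta_gu+u+\omega uv=u^{p-1}&\text{in }M\\
-\Delta_gv+v=qu^2&\text{in }M\\
u,v>0.
\end{array}\right.
\end{equation}
In both of them $u$ is the amplitude of a charged standing wave and $v$ is the
potential it generates.

\medskip
In the Euclidean setting the variational study of such systems goes back to
Benci-Fortunato \cite{BF1,BF2}, and semiclassical solutions were built by Ruiz
\cite{R} and D'Aprile-Wei \cite{DW}. On closed manifolds, Druet-Hebey \cite{DH}
obtained existence and a priori bounds for \eqref{KGM} with $\eps=1$, and
Ghimenti-Micheletti \cite{GM1} bounded from below the number of low energy
solutions by the category of $M$.

For the single equation $-\eps^2\Delta_gu+u=u^{p-1}$, Byeon-Park \cite{BP} showed
that mountain pass solutions concentrate at maximum points of $S_g$, and
Micheletti-Pistoia \cite{MP} built solutions near any stable critical set of
$S_g$. Ghimenti-Micheletti-Pistoia \cite{GMP} extended the latter result to
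\eqref{KGM} and \eqref{SM}. Their scheme was later adapted to variable
coefficients \cite{CGM} and to manifolds with boundary \cite{GM2}.

\medskip
Our aim is a simpler proof of the main theorem of \cite{GMP}, which we state
with explicit rates. Here $\|\cdot\|_g$ is the norm of $H^1_g(M)$,
$\|\cdot\|_\eps$ is the rescaled norm \eqref{norm}, and $W_{\eps,\xi}$ is the
peak centred at $\xi$ defined in \eqref{W}.

\begin{thm}\label{main}
Let $K$ be a $C^1$-stable critical set of $S_g$, and consider either of the
systems \eqref{KGM}, \eqref{SM}. There are $\bar\eps,C>0$ such that for every
$\eps\in(0,\bar\eps)$ one can find a classical solution $(u_\eps,v_\eps)$ and a
point $\xi_\eps\in M$ with
\[
\|u_\eps-W_{\eps,\xi_\eps}\|_\eps\le C\eps^2,\qquad
\|u_\eps-W_{\eps,\xi_\eps}\|_g+\|v_\eps\|_g\le C\eps^{5/2},
\]
and $d_g(\xi_\eps,K)\to0$ as $\eps\to0$.
\end{thm}

The notion of stability is the one of \cite{GMP}.

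\begin{defn}\label{stable}
A set $K$ of critical points of $f\in C^1(M)$ is \emph{$C^1$-stable} if to each
$\mu>0$ there corresponds $\delta>0$ with the following property: every
$h\in C^1(M)$ which satisfies $|f-h|+|\nabla_gf-\nabla_gh|\le\delta$ on the set
$\{d_g(\cdot,K)\le\mu\}$ has a critical point in that set.
\end{defn}

The definition does not distinguish $K$ from its closure, so we take $K$ closed.
Then $u_\eps$ concentrates at a point $\xi_0\in K$, that is $\xi_\eps\to\xi_0$,
along subsequences, and along the whole family if $K=\{\xi_0\}$. Remark
\ref{compare} compares this with the wording of \cite{GMP}.

\medskip
Like the proof in \cite{GMP}, ours is a Lyapunov-Schmidt reduction in the manner
of Floer-Weinstein \cite{FW}. The hard step is the expansion of the
\emph{gradient} of the reduced energy. The derivative $\partial_\xi W_{\eps,\xi}$
has size $1/\eps$, so the coupling energy, which has size $\eps^2$, might
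contribute a term of order $\eps$ and hide the curvature term, of order $\eps^2$.
In \cite{GMP} this is excluded by blowing up the potential, identifying its
limit, and finding cancellations by symmetry in several integrals. That work
comes on top of the $C^1$ expansion for the single equation, which is taken from
\cite{MP}.

We never differentiate $W_{\eps,\xi}$ with respect to $\xi$. We pull the problem
back by a diffeomorphism which matches the normal coordinates at two nearby
points. The peak and the constraint then stay fixed, and only the metric varies,
at a rate $O(d_g(\cdot,\xi)^2)$. So a factor $\eps^2$ is gained where a factor
$1/\eps$ was lost, and the coupling term is disposed of by one weighted energy
inequality (Lemma \ref{weighted}). We need no limit problem for $v$, no estimate
of the derivative of the correction term, and no separate $C^0$ expansion. No
result of \cite{GMP} or \cite{MP} is used. Apart from textbook material we quote
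only the classical properties of the Euclidean ground state listed in Section
\ref{approx}.

Several ingredients are borrowed. The elimination of $v$ is due to
Benci-Fortunato \cite{BF1,BF2}. Lemma \ref{linear} is proved by the usual
compactness argument (compare \cite[Proposition 3.1]{MP}). Moving normal
coordinates by parallel transport is a device from the construction of small
constant mean curvature spheres by Ye \cite{Y} and Pacard-Xu \cite{PX}, and our
proof of Proposition \ref{natural} is close in spirit to the variational argument
of \cite{PX}. Formula \eqref{poho} is an identity of Pohozaev type. Such
identities have been used to avoid differentiating a reduced energy, for instance
by Peng-Wang-Yan \cite{PWY}.

\medskip
Section \ref{prelim} fixes the setting and deduces Theorem \ref{main} from three
propositions. The first is proved in Section \ref{reduction} and the other two in
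Section \ref{energy}. Appendix \ref{app} contains the two estimates on the
potential that we use.

\section{Preliminaries and outline of the proof of Theorem \ref{main}}
\label{prelim}

Integrals over $M$ are taken with respect to the volume measure $d\mu_g$, and
$|\cdot|_s$ is the norm of $L^s(M)$. We assume $0<\eps\le1/2$. The positive
constants $c,C$, and those implied by $O(\cdot)$, depend neither on $\eps$ nor on
the point $\xi\in M$.

\subsection{The potential $\Psi$}

Let $(\lambda,\sigma,\kappa)=(a-\omega^2,\omega^2,1)$ for \eqref{KGM} and
$(\lambda,\sigma,\kappa)=(1,\frac{\omega}{2q},0)$ for \eqref{SM}, and put
$P(t):=2qt-\kappa q^2t^2$. Both systems become
\begin{equation}\label{system}
\left\{\begin{array}{l}
-\eps^2\Delta_gu+\lambda u+\sigma P(v)u=(u^+)^{p-1}\\
A_uv:=-\Delta_gv+(1+\kappa q^2u^2)v=qu^2,
\end{array}\right.
\end{equation}
to be solved with $u,v>0$. The second equation also reads
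$-\Delta_gv+v=\frac12P'(v)u^2$.

For $u\in H^1_g(M)$ the operator $A_u:H^1_g\to H^{-1}_g$ satisfies
$\langle A_uw,w\rangle\ge\|w\|_g^2$, so it has an inverse of norm at most $1$.
Since $H^1_g\subset L^4$, both $A_u$ and $qu^2\in H^{-1}_g$ are continuous
polynomials in $u$. Hence
\[
\Psi(u):=A_u^{-1}(qu^2)
\]
is a smooth map of $H^1_g(M)$ into itself. Testing with the negative part shows
that $A_uw\ge0$ implies $w\ge0$. For $v=\Psi(u)$ we have $A_uv\ge0$ and
$A_u(1-\kappa qv)=1$, and therefore
\begin{equation}\label{P}
v\ge0,\qquad0\le P(v)\le2qv,\qquad0\le P'(v)\le2q.
\end{equation}

\subsection{The variational setting}

Let $H_\eps$ be $H^1_g(M)$ with the scalar product
$\langle\cdot,\cdot\rangle_\eps$ associated with
\begin{equation}\label{norm}
\|u\|_\eps^2:=\frac1{\eps^3}\int_M\left(\eps^2|\nabla_gu|^2+\lambda u^2\right).
\end{equation}
We have
\begin{equation}\label{sobolev}
\|u\|_g\le C\eps^{1/2}\|u\|_\eps,\qquad
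|u|_s\le C\eps^{3/s}\|u\|_\eps\quad(2\le s\le6).
\end{equation}
Indeed, the first bound and the case $s=2$ are immediate, the case $s=6$ follows
from the Sobolev inequality, and the others by interpolation. On $H_\eps$ we
define $I_\eps:=J_\eps+\frac\sigma2G_\eps$, where
\begin{align*}
J_\eps(u)&:=\frac1{\eps^3}\int_M\Big(\frac{\eps^2}2|\nabla_gu|^2
+\frac\lambda2u^2-\frac1p(u^+)^p\Big),\\
G_\eps(u)&:=\frac1{\eps^3}\int_M\left(P(v)u^2-|\nabla_gv|^2-v^2\right),
\qquad v=\Psi(u).
\end{align*}
The functional $J_\eps$ is $C^2$ and $G_\eps$ is smooth. The equation
$A_uv=qu^2$ says that the last integral is stationary with respect to $v$. So
\emph{$v$ may be kept fixed when we take a first derivative of $G_\eps$}, with
respect to $u$ or to the metric. In particular
\begin{equation}\label{Gprime}
G_\eps'(u)[h]=\frac2{\eps^3}\int_MP(v)uh,
\end{equation}
and $I'_\eps(u)=0$ if and only if $(u,\Psi(u))$ is a weak solution of
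\eqref{system}. Norms of derivatives of functionals always refer to $H_\eps$.

\subsection{The approximate solution}\label{approx}

We use the following classical facts (see \cite{GNN,K} and
\cite[Chapter 4]{AM}). The equation $-\Delta U+\lambda U=U^{p-1}$ has a unique
positive radial solution $U\in H^1(\R^3)$. It is smooth, its radial derivative
$U'$ is negative away from the origin, and $U$, $U'$, $U''$ decay exponentially.
Moreover the kernel of the bilinear form
\[
Q(\psi,\eta):=\int_{\R^3}\left(\nabla\psi\cdot\nabla\eta+\lambda\psi\eta
-(p-1)U^{p-2}\psi\eta\right)dz
\]
on $H^1(\R^3)$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.

Fix $r>0$ such that $4r$ is less than the injectivity radius. Given $\xi\in M$, we
put $\rho:=d_g(\cdot,\xi)$ and identify $T_\xi M$ with $\R^3$ by an orthonormal
basis $e_1,e_2,e_3$. In the normal coordinates $x\mapsto\exp_\xi x$ we have
\begin{equation}\label{taylor}
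g_{ij}=\delta_{ij}+O(|x|^2),\qquad
\theta:=\sqrt{\det(g_{ij})}=1-\tfrac16\Ric_\xi(x,x)+O(|x|^3).
\end{equation}
By the Gauss lemma, a radial function $w$ satisfies
\begin{equation}\label{gauss}
|\nabla_gw|=|\nabla w|,\qquad
\Delta_gw=\Delta w+(\partial_\rho\log\theta)\,\partial_\rho w .
\end{equation}

Let $\chi\in C_c^\infty(B(0,r))$ be radial, with $0\le\chi\le1$ and $\chi=1$ on
$B(0,r/2)$. We set
\begin{equation}\label{W}
W_{\eps,\xi}(\exp_\xi x):=\chi(x)U(x/\eps)\ \text{ for }|x|<r,\qquad
W_{\eps,\xi}:=0\ \text{ where }\rho\ge r.
\end{equation}
Another cut-off would change $W_{\eps,\xi}$ by $O(e^{-c/\eps})$ in $H_\eps$, which
does not affect Theorem \ref{main}. We have $c\le\|W_{\eps,\xi}\|_\eps\le C$ and,
for each fixed $j\ge0$ and $s\ge1$,
\begin{equation}\label{decay}
W_{\eps,\xi}+\eps|\nabla_gW_{\eps,\xi}|\le Ce^{-c\rho/\eps},\qquad
\big|\rho^je^{-c\rho/\eps}\big|_s\le C\eps^{j+3/s}.
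\end{equation}

We fix the centre of a function by a moment condition. For $u$ defined on $M$ and
$\psi$ defined on $B(0,r)$, let
\[
\widehat u(z):=u(\exp_\xi(\eps z))\quad(|z|<r/\eps),\qquad
\ell(\psi):=\int_{B(0,r)}\psi(z)\chi(z)\,z\,dz\in\R^3.
\]
The closed subspace
\[
E_{\eps,\xi}:=\{u\in H_\eps\ :\ \ell(\widehat u)=0\}
\]
does not depend on the basis and contains $W_{\eps,\xi}$. By radial symmetry
\begin{equation}\label{moment}
\ell(\partial_kU)=-m\,e_k,\qquad
m:=-\frac13\int_{\R^3}\chi(z)\,|z|\,U'(|z|)\,dz>0.
\end{equation}

\subsection{Outline of the proof of Theorem \ref{main}}

We first solve the problem with prescribed centre. The next three statements hold
for all $\xi\in M$ and all $\eps$ below a threshold independent of $\xi$.

\begin{prop}\label{solve}
There is $\delta_0>0$, independent of $\eps$ and $\xi$, such that the restriction
of $I_\eps$ to $E_{\eps,\xi}$ has exactly one critical point $u_{\eps,\xi}$ in the
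ball $\|u-W_{\eps,\xi}\|_\eps\le\delta_0$. The Hessian of the restriction at this
point is invertible, $u_{\eps,\xi}$ and $\Psi(u_{\eps,\xi})$ belong to $C^2(M)$,
and
\begin{equation}\label{rest}
\|u_{\eps,\xi}-W_{\eps,\xi}\|_\eps\le C\eps^2<\delta_0.
\end{equation}
\end{prop}

The centre is then selected by the reduced energy
$\widetilde I_\eps(\xi):=I_\eps(u_{\eps,\xi})$.

\begin{prop}\label{natural}
The function $\widetilde I_\eps$ is of class $C^1$. If $\xi$ is a critical point
of $\widetilde I_\eps$, then $I_\eps'(u_{\eps,\xi})=0$.
\end{prop}

\begin{prop}\label{expansion}
With $\alpha:=\frac1{30}\int_{\R^3}|z|^2|\nabla U|^2dz>0$, we have
\[
\nabla_g\widetilde I_\eps(\xi)=-\alpha\eps^2\,\nabla_gS_g(\xi)+O(\eps^3).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Add a constant to $-\widetilde I_\eps/(\alpha\eps^2)$ so that the resulting
function $f_\eps$ agrees with $S_g$ at one point. By Proposition \ref{expansion}
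and integration along geodesics, $\|f_\eps-S_g\|_{C^1(M)}\le C\eps$. The critical
set of $f_\eps$ is compact and nonempty. Let $\xi_\eps$ be a point of it closest
to $K$. Definition \ref{stable} gives $d_g(\xi_\eps,K)\to0$.

By Propositions \ref{solve} and \ref{natural}, $u_\eps:=u_{\eps,\xi_\eps}$ and
$v_\eps:=\Psi(u_\eps)$ form a classical solution of \eqref{system}. The stated
bounds follow from \eqref{rest}, \eqref{sobolev} and Lemma \ref{small}. It remains
to check positivity. We test the first equation with the negative part
$u_\eps^-$. By \eqref{P}, \eqref{trilinear} and $\|v_\eps\|_g\le C\eps^{5/2}$,
\[
0=\|u_\eps^-\|_\eps^2+\frac\sigma{\eps^3}\int_MP(v_\eps)(u_\eps^-)^2
\ge(1-C\eps^2)\|u_\eps^-\|_\eps^2 .
\]
So $u_\eps\ge0$ for small $\eps$, and $u_\eps\not\equiv0$ by \eqref{rest}. The
strong maximum principle gives $u_\eps>0$ and then $v_\eps>0$.
\end{proof}

\begin{rem}\label{compare}
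In \cite{GMP} the location of the peak is written as $\xi_\eps\to\xi_0\in K$. It
is drawn there from Definition \ref{stable} just as above, so for a general $K$ it
is to be understood along subsequences (compare the proof of
\cite[Theorem 1.3]{CGM}). The two limits in $H^1_g(M)$ stated in \cite{GMP} hold
along the whole family, even with $\xi_\eps$ replaced by a fixed point of $K$,
because $\|W_{\eps,\xi}\|_g=O(\eps^{1/2})$. It is the bound in $\|\cdot\|_\eps$
that locates the peak. For the same reason these limits persist if $M$ is
disconnected: one defines $f_\eps$ componentwise and uses any of its critical
points on each component not containing $\xi_\eps$.
\end{rem}

\section{The reduction to finite dimension}\label{reduction}

Here we prove Proposition \ref{solve}. We write $W,E,I,J,G$ without the indices
$\eps,\xi$. Let $L:E\to E$ be the bounded self-adjoint operator defined by
\[
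\langle L\phi,h\rangle_\eps=J''(W)[\phi,h]
=\langle\phi,h\rangle_\eps-\frac{p-1}{\eps^3}\int_MW^{p-2}\phi h,
\qquad\phi,h\in E.
\]

\begin{lem}\label{linear}
For small $\eps$ and all $\xi$, the operator $L$ is invertible and
$\|L^{-1}\|\le C$.
\end{lem}

\begin{proof}
As $L$ is self-adjoint, it is enough to show that
$\|L\phi\|_\eps\ge c\|\phi\|_\eps$. If this fails, there are $\eps_n\to0$,
$\xi_n\in M$ and $\phi_n\in E_{\eps_n,\xi_n}$ with $\|\phi_n\|_{\eps_n}=1$ and
$\|L_n\phi_n\|_{\eps_n}\to0$. The functions $\chi(\eps_nz)\widehat\phi_n(z)$ are
bounded in $H^1(\R^3)$. Along a subsequence they converge, weakly in $H^1$ and
strongly in $L^2_{\rm loc}$, to some $\psi$ with $\ell(\psi)=0$.

Let $\eta\in C_c^\infty(\R^3)$ satisfy $\ell(\eta)=0$. For large $n$ let
$h_n\in E_{\eps_n,\xi_n}$ be supported in $\{d_g(\cdot,\xi_n)<r\}$ with
$\widehat h_n=\eta$. The norms $\|h_n\|_{\eps_n}$ are bounded, so \eqref{taylor}
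gives
\[
Q(\psi,\eta)=\lim_n\langle L_n\phi_n,h_n\rangle_{\eps_n}=0.
\]
These $\eta$ are dense in $\ker\ell\subset H^1(\R^3)$, because $\ker\ell$ is closed
and has finite codimension. By \eqref{moment}, $H^1(\R^3)=\ker\ell\oplus\ker Q$.
Hence $Q(\psi,\cdot)=0$ on $H^1(\R^3)$, and so
$\psi\in\ker Q\cap\ker\ell=\{0\}$.

For each $t>0$ and large $n$, \eqref{decay} gives
\[
\frac1{\eps_n^3}\int_MW_{\eps_n,\xi_n}^{p-2}\phi_n^2
\le C\int_{B(0,t)}\widehat\phi_n^{\,2}\,dz+Ce^{-c(p-2)t}.
\]
Letting $n\to\infty$ and then $t\to\infty$, we see that the left side tends to
$0$. Thus $\langle L_n\phi_n,\phi_n\rangle_{\eps_n}\to1$, a contradiction.
\end{proof}

\begin{lem}\label{error}
Let $\nu:=\min\{1,p-2\}$. For $\|\phi\|_\eps\le1$ we have
\[
\|I'(W)\|\le C\eps^2,\qquad
\|I''(W+\phi)-J''(W)\|\le C\left(\eps^2+\|\phi\|_\eps^\nu\right).
\]
\end{lem}

\begin{proof}
By Lemma \ref{small}, $G$ contributes $O(\eps^2)$ to both quantities, so we only
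consider $J$. We have $J'(W)[h]=\eps^{-3}\int_MRh$ with
$R:=-\eps^2\Delta_gW+\lambda W-W^{p-1}$. Where $\rho<r/2$, \eqref{gauss} and
\eqref{taylor} give
\[
R=-\eps(\partial_\rho\log\theta)\,U'(\rho/\eps)=O(\eps\rho e^{-c\rho/\eps}).
\]
Elsewhere $R=O(e^{-c/\eps})$. So $|R|_2\le C\eps^{7/2}$ by \eqref{decay}, and the
first bound follows from \eqref{sobolev}. The second one follows from the
pointwise inequality
\[
\left|((W+\phi)^+)^{p-2}-W^{p-2}\right|\le C(W+|\phi|)^{p-2-\nu}|\phi|^\nu,
\]
H\"older's inequality and \eqref{sobolev} with $s=p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solve}]
Let $F:E\to E$ be the gradient of $I|_E$, and let $T(u):=u-L^{-1}F(u)$. By Lemmas
\ref{linear} and \ref{error} we can fix $\delta_0$ so that, for small $\eps$ and
$\|u-W\|_\eps\le\delta_0$,
\[
\|T'(u)\|=\|L^{-1}(L-F'(u))\|\le\tfrac12,\qquad
\|T(W)-W\|_\eps\le C\eps^2<\tfrac12\delta_0 .
\]
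Thus $T$ is a contraction of this ball into itself. Its fixed point $u$ is the
only zero of $F$ in the ball and satisfies \eqref{rest}. The operator
$F'(u)=L(\mathrm{Id}-T'(u))$ is invertible.

Since $I'(u)$ vanishes on $E$, there is $\beta\in\R^3$ with
$I'(u)[h]=\beta\cdot\ell(\widehat h)$ for all $h\in H_\eps$. So $u$ and
$v=\Psi(u)$ solve \eqref{system} weakly, with a smooth function added to the first
equation. By \eqref{P}, $-\Delta_gv+v\in L^3$, so $v$ is H\"older continuous. As
$p<6$, the standard elliptic bootstrap gives $u\in C^2(M)$, and then
$v\in C^2(M)$.
\end{proof}

\section{The gradient of the reduced energy}\label{energy}

Here we prove Propositions \ref{natural} and \ref{expansion}. We fix $\eps$ and
$\xi$, keep the notation of Section \ref{reduction}, and write
$u:=u_{\eps,\xi}=W+\phi$ and $v:=\Psi(u)$.

For small $y\in\R^3$ let $\xi(y):=\exp_\xi y$, and let
$\tau_y:T_\xi M\to T_{\xi(y)}M$ be the parallel transport along
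$t\mapsto\xi(ty)$. Define $\Phi_y:M\to M$ as the identity where $\rho\ge2r$ and,
in the normal coordinates at $\xi$, by
\[
\Phi_y(x):=x+\chi(x/2)\left[\exp_\xi^{-1}\big(\exp_{\xi(y)}(\tau_yx)\big)-x\right],
\qquad|x|<2r.
\]
This is a smooth family of maps with $\Phi_0=\mathrm{id}$, so $\Phi_y$ is a
diffeomorphism for small $y$. It matches the normal coordinates at $\xi$ with
those at $\xi(y)$:
\begin{equation}\label{match}
\Phi_y(\exp_\xi x)=\exp_{\xi(y)}(\tau_yx)\qquad\text{for }|x|\le r.
\end{equation}
Consequently $w\mapsto w\circ\Phi_y^{-1}$ sends $W$ to $W_{\eps,\xi(y)}$ and $E$
onto $E_{\eps,\xi(y)}$.

Let $g_y:=\Phi_y^*g$, and let $I^y,J^y,G^y$ be the functionals $I,J,G$ built with
the metric $g_y$ in place of $g$. Since $\Phi_y:(M,g_y)\to(M,g)$ is an isometry,
\begin{equation}\label{pull}
I^y(w)=I(w\circ\Phi_y^{-1})\qquad\text{for all }w\in H_\eps.
\end{equation}
The map $(y,w)\mapsto I^y(w)$ is $C^2$, because $y$ enters the integrals and the
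operator $A_w$ only through smooth coefficients. We fix $k\in\{1,2,3\}$ and denote
by a dot the derivative $\partial/\partial y_k$ at $y=0$, the argument of a
functional being kept fixed. For a function $f$ on $M$, $\partial_kf(\xi)$ is its
derivative along $e_k$.

By \eqref{match}, the coefficients of $g_y$ on $B(0,r)$ are those of $g$ in normal
coordinates at $\xi(y)$. So \eqref{taylor} gives, for every $y$,
\begin{equation}\label{taylory}
\begin{gathered}
(g_y)_{ij}=\delta_{ij}+O(|x|^2),\\
\theta_y:=\sqrt{\det((g_y)_{ij})}
=1-\tfrac16\Ric_{\xi(y)}(\tau_yx,\tau_yx)+O(|x|^3).
\end{gathered}
\end{equation}
These expansions may be differentiated in $y$, since the remainders are smooth in
$(x,y)$ and their lower order Taylor coefficients at $x=0$ vanish for all $y$. In
particular we get the inequality on which the proof rests:
\begin{equation}\label{key}
|\dot g|\le C\rho^2\qquad\text{on }M.
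\end{equation}
The constants are uniform, because $\Phi_y$ does not involve $\eps$ and depends
smoothly on $(\xi,e_1,e_2,e_3)$, which ranges over the compact orthonormal frame
bundle.

\begin{lem}\label{envelope}
The function $\widetilde I_\eps$ is of class $C^1$, and
\[
\partial_k\widetilde I_\eps(\xi)=\dot I(u)=\dot J(u)+\frac\sigma2\dot G(u).
\]
\end{lem}

\begin{proof}
The Hessian of $I^0|_E$ at $u$ is invertible. The implicit function theorem gives
a $C^1$ family $u^y\in E$ of critical points of $I^y|_E$, with $u^0=u$. By
\eqref{pull}, $u^y\circ\Phi_y^{-1}$ is a critical point of $I$ restricted to
$E_{\eps,\xi(y)}$. Its distance from $W_{\eps,\xi(y)}$ is the norm \eqref{norm} of
$u^y-W$ computed with $g_y$, which is less than $\delta_0$ for small $y$. By
uniqueness, $u^y\circ\Phi_y^{-1}=u_{\eps,\xi(y)}$. Hence
$\widetilde I_\eps(\xi(y))=I^y(u^y)$ is $C^1$ near $y=0$. The formula follows from
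the chain rule, since $\partial u^y/\partial y_k\in E$ and $I'(u)$ vanishes on
$E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{natural}]
Consider the vector fields $X_k:=\partial\Phi_y/\partial y_k|_{y=0}$. In normal
coordinates $\Phi_y(0)=y$, so $X_k(x)=e_k+O(|x|)$. Since $u\in C^2(M)$, the map
$y\mapsto u\circ\Phi_y^{-1}\in H_\eps$ is differentiable, with partial derivatives
$-X_ku$ at $y=0$. Lemma \ref{envelope} and \eqref{pull} give
\begin{equation}\label{poho}
\partial_k\widetilde I_\eps(\xi)=\dot I(u)=-I'(u)[X_ku].
\end{equation}
So, if $\xi$ is critical, $I'(u)$ vanishes on $X_1u,X_2u,X_3u$ as well as on $E$.
By \eqref{rest}, $\nabla\widehat u=\nabla U+O(\eps^2)$ in $L^2(B(0,r))$. Together
with \eqref{moment} this yields
\[
\eps\,\ell\big(\widehat{X_ku}\big)
=\ell\big(X_k(\eps z)\cdot\nabla\widehat u\big)=-m\,e_k+O(\eps).
\]
For small $\eps$ these three vectors form a basis of $\R^3$. Hence $E$ and the
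functions $X_ku$ span $H_\eps$, and $I'(u)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
By Lemma \ref{envelope} we have to expand $\dot J(u)$ and $\dot G(u)$. Put
$b:=\frac12\tr_g\dot g$ and $B:=bg-\dot g$, so that $|b|+|B|\le C\rho^2$ by
\eqref{key}. We differentiate under the integral sign, recalling that $v$ may be
kept fixed:
\begin{align}
\dot J(w)&=\frac1{\eps^3}\int_M\Big[\frac{\eps^2}2B(\nabla_gw,\nabla_gw)
+b\Big(\frac\lambda2w^2-\frac1p(w^+)^p\Big)\Big],\label{Jdot}\\
\dot G(u)&=\frac1{\eps^3}\int_M\Big[b\left(P(v)u^2-v^2\right)
-B(\nabla_gv,\nabla_gv)\Big].\label{Gdot}
\end{align}

\medskip
{\em Step 1: the coupling term.}
By \eqref{decay}, \eqref{sobolev} and \eqref{rest}, we have $|u|_2\le C\eps^{3/2}$
and $|\rho u|_4\le|\rho W|_4+C|\phi|_4\le C\eps^{7/4}$. So \eqref{Gdot}, \eqref{P}
and Lemma \ref{weighted} give
\[
|\dot G(u)|\le\frac C{\eps^3}\int_M\rho^2\left(|\nabla_gv|^2+v^2+u^2v\right)
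\le\frac C{\eps^3}\left(\eps^6+\eps^7\right)\le C\eps^3.
\]

\medskip
{\em Step 2: the correction $\phi$.}
By \eqref{Jdot}, \eqref{decay}, \eqref{sobolev} and \eqref{rest},
\begin{align*}
|\dot J(W+\phi)-\dot J(W)|
&\le\frac C{\eps^3}\int_M\rho^2e^{-c\rho/\eps}
\left(\eps|\nabla_g\phi|+|\phi|\right)
+C\left(\|\phi\|_\eps^2+\|\phi\|_\eps^p\right)\\
&\le C\left(\eps^2\|\phi\|_\eps+\|\phi\|_\eps^2+\|\phi\|_\eps^p\right)
\le C\eps^4.
\end{align*}

\medskip
{\em Step 3: the main term.}
On $B(0,r)$ the coordinates $x$ are normal for every $g_y$, and $W$ is radial. By
\eqref{gauss}, $J^y(W)$ depends on $y$ only through the density $\theta_y$:
\[
J^y(W)=\frac1{\eps^3}\int_{B(0,r)}\Big(\frac{\eps^2}2|\nabla W|^2
+\frac\lambda2W^2-\frac1pW^p\Big)\theta_y(x)\,dx.
\]
The mean of $\Ric_{\xi(y)}(\tau_yx,\tau_yx)$ on the sphere $|x|=t$ is
$\frac13S_g(\xi(y))t^2$. By \eqref{taylory}, the mean of $\dot\theta$ on that
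sphere is $-\frac1{18}\partial_kS_g(\xi)t^2+O(t^3)$. We set $x=\eps z$ and remove
the cut-off, at an exponentially small cost, to get
\[
\dot J(W)=-\frac{\eps^2}{18}\,\partial_kS_g(\xi)
\int_{\R^3}\mathcal E(|z|)\,|z|^2dz+O(\eps^3),\qquad
\mathcal E:=\frac12(U')^2+\frac\lambda2U^2-\frac1pU^p.
\]
The radial equation $U''+\frac2tU'=\lambda U-U^{p-1}$ gives
$\left((U')^2-\mathcal E\right)'=-\frac2t(U')^2$. Multiplying by $t^5/5$ and
integrating by parts, we find
\[
\int_0^\infty\left((U')^2-\mathcal E\right)t^4dt=\frac25\int_0^\infty(U')^2t^4dt .
\]
Therefore $\int_{\R^3}\mathcal E\,|z|^2dz
=\frac35\int_{\R^3}|z|^2|\nabla U|^2dz=18\alpha$, and
\[
\dot J(W)=-\alpha\eps^2\,\partial_kS_g(\xi)+O(\eps^3).
\]
The three steps together prove the proposition.
\end{proof}

\appendix

\section{Two estimates on the potential}\label{app}

\begin{lem}\label{small}
For every $u\in H_\eps$,
\[
\|\Psi(u)\|_g\le C\eps^{5/2}\|u\|_\eps^2,\qquad
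\|G_\eps'(u)\|\le C\eps^2\|u\|_\eps^3,\qquad
\|G_\eps''(u)\|\le C\eps^2\|u\|_\eps^2.
\]
\end{lem}

\begin{proof}
By the H\"older and Sobolev inequalities and \eqref{sobolev},
\begin{equation}\label{trilinear}
\int_M|h_1h_2w|\le|h_1|_{12/5}|h_2|_{12/5}|w|_6
\le C\eps^{5/2}\|h_1\|_\eps\|h_2\|_\eps\|w\|_g .
\end{equation}
Thus $\|u^2\|_{H^{-1}_g}\le C\eps^{5/2}\|u\|_\eps^2$, and the bound on $v=\Psi(u)$
follows from $\|A_u^{-1}\|\le1$. The bound on $G_\eps'$ then follows from
\eqref{Gprime}, \eqref{P} and \eqref{trilinear}.

Differentiating $A_u\Psi(u)=qu^2$, we see that $w:=\Psi'(u)[h_2]$ solves
$A_uw=P'(v)uh_2$. So $\|w\|_g\le C\eps^{5/2}\|u\|_\eps\|h_2\|_\eps$, by \eqref{P}
and \eqref{trilinear}. The same two inequalities, applied to
\[
G_\eps''(u)[h_1,h_2]=\frac2{\eps^3}\int_M\left(P(v)h_1h_2+P'(v)uh_1w\right),
\]
give the last bound.
\end{proof}

\begin{lem}\label{weighted}
Let $u\in H^1_g(M)$, $v=\Psi(u)$, $\xi\in M$ and $\rho=d_g(\cdot,\xi)$. Then
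\[
\int_M\rho^2\left(|\nabla_gv|^2+v^2+u^2v\right)
\le C\left(|u|_2^4+|\rho u|_4^4\right).
\]
\end{lem}

\begin{proof}
Let $w$ solve $-\Delta_gw+w=v$. In dimension three
$|w|_\infty\le C\|w\|_{H^2}\le C|v|_2$. By \eqref{P},
\[
|v|_2^2=\int_M\left(\nabla_gv\cdot\nabla_gw+vw\right)
=\frac12\int_MP'(v)u^2w\le C|u|_2^2\,|v|_2 .
\]
Hence $|v|_2\le C|u|_2^2$, and
$\int_M\rho^2u^2v\le|\rho u|_4^2\,|v|_2\le C(|u|_2^4+|\rho u|_4^4)$. As $\rho$ is
bounded, only the gradient term is left. The function $\rho$ is $1$-Lipschitz, so
we may test $A_uv=qu^2$ with $\rho^2v$:
\[
\int_M\rho^2|\nabla_gv|^2\le2\int_M\rho v|\nabla_gv|+q\int_M\rho^2u^2v
\le\frac12\int_M\rho^2|\nabla_gv|^2+2|v|_2^2+q\int_M\rho^2u^2v .
\]
Absorbing the first term of the right side completes the proof.
\end{proof}

\end{document}
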